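\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Rating Career-Concerned Agents beyond Normality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yildirim (2026) finds the effort-maximizing ratings of career-concerned agents when talent and noise are normal, and bounds effort for other priors. This paper strengthens both results. For every prior in that model, a quantile formula is within a factor of two of optimal effort, and an ironed percentile rating secures at least a quarter of the optimum. The earlier upper and lower bounds can both be off by unbounded factors. When an agent's own noise is normal, the classification of optimal ratings as team-based or relative-performance extends to non-normal talent, with curvature bounds on the prior in place of its variance. The proof uses a maximum principle for the dual of the persuasion problem. Classification by variances alone can fail once either talent or noise is non-normal. For public ratings with independent normal noise and any talent prior, a pointwise matrix inequality is necessary and sufficient for full disclosure to be optimal. With equal costs, it says that output is log-concave.
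\end{abstract}

\section{Introduction}

An organization that rates its employees must decide how a colleague's success should count. A strong colleague suggests a talented cohort, but also provides a benchmark for effort. When employees work to build reputations, the answer determines how hard they work.

Yildirim (2026) poses this question as one of information design. His main result on confidential ratings (his Proposition 2) constructs a linear index of two statistics: the wage under full disclosure and the Fisher score for effort. The index yields upper and lower bounds on optimal effort for general priors, and it is optimal under normality. With normal talents and independent normal noise, it rewards peer output when the agent's talent variance is below his noise variance, and penalizes peer output when it is above (his Proposition 3(i)). Two questions remain. How accurate are the bounds away from normality? And how does the optimal rating treat peers when it is no longer a linear index?

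Proposition~\ref{prop:rank} answers the first. With nearly uniform noise, the linear index can elicit an arbitrarily small share of optimal effort, while the upper bound overstates that effort by an arbitrarily large factor. Using quantiles in place of variances repairs both defects. The resulting formula is still exact under normality, and it is within a factor of two of the optimum for every prior in the model. An explicit percentile rating delivers the lower bound, and the upper bound cannot be improved by any constant factor.

Proposition~\ref{prop:team} addresses the second question. Let the agent's own noise be normal. If the log density of talent is everywhere at least as curved as that of the noise, in a sense made precise below, the optimal wage rises with every peer's output. Under a condition bounding curvature from above, it falls. For normal talent, the two conditions reduce exactly to the two sides of Yildirim's threshold. Among all priors in the model, the optimal rating ignores peers if and only if the agent's talent and noise have the same distribution. Proposition~\ref{prop:limits} shows that the simplest conceivable extension, a comparison of variances for all priors, is false.

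Finally, Yildirim determines when full public disclosure is optimal for normal talent and arbitrary noise. Proposition~\ref{prop:public} settles the opposite case of independent normal noise and arbitrary talent.

\medskip\noindent\textbf{Related literature.} The model descends from Holmstr\"om (1999), Meyer and Vickers (1997), and Dewatripont et al.\ (1999). Rodina (2020) and H\"orner and Lambert (2021) design ratings for a single agent.

As Yildirim notes, confidential design maximizes a product of two posterior means. This is the problem of Rayo and Segal (2010), who show that pooled states lie on lines of nonpositive slope. Its dual goes back to Rochet and Vila (1994). Kramkov and Xu (2022) prove duality for all square-integrable distributions, and Kramkov and S\^{\i}rbu (2024a,b) treat higher dimensions. These papers, and Malamud and Schrimpf (2021), also give conditions for a deterministic optimum. Dworczak and Kolotilin (2024) determine when a linear index is optimal. Lemma~\ref{lem:exact} adapts this theory to the rating model; the duality in it is due to Kramkov and Xu.

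That theory describes the optimum through an unknown increasing curve. The effect of peers depends on the slope of the curve, and the main technical contribution here, Lemma~\ref{lem:slope}, bounds that slope. It is analogous to Caffarelli's (2000) contraction theorem for ordinary optimal transport, but the proof is different because one marginal is now endogenous. I know of no earlier bound of this kind for the Rayo--Segal problem. The percentile rating combines a variant of the truth-or-noise signal of Lewis and Sappington (1994) with ironing as in Myerson (1981).

Section~\ref{sec:model} recalls the model. Sections~\ref{sec:char} and~\ref{sec:public} treat confidential and public ratings, and Section~\ref{sec:conclusion} lists what is left open. Proofs are in the Appendix.

\section{Baseline model: confidential ratings}\label{sec:model}

The setting is that of Yildirim (2026). Each of $n\ge2$ agents privately chooses effort $a_i\ge0$ at cost $a_i^2/(2\gamma_i)$ and produces
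\[
Y_i=\eta_i+a_i+\varepsilon_i .
\]
Talent $\eta$ and noise $\varepsilon$ are unobserved, centered, and square-integrable. Base output $X\equiv\eta+\varepsilon$ has density $f_X$. Define the full-disclosure wage, the effort score, and the curvature matrix by
\[
w_i^f(X)\equiv\E[\eta_i\mid X],\qquad s_i\equiv-\partial_i\ln f_X,\qquad H\equiv-\nabla^2\ln f_X .
\]
Monotonicity is weak, $e_i$ is the $i$th unit vector, inequalities between vectors hold componentwise, and $\succeq$ is the semidefinite order.

\medskip\noindent\textbf{Assumption 1.} \textit{(i) $\eta$ and $\varepsilon$ are independent and have positive densities. (ii) $f_X$ is $C^2$, log-concave, and log-supermodular, with $\Var(s_i)<\infty$. (iii) $w_i^f$ is increasing in $X$.}

\medskip\noindent\textbf{Assumption 2.} \textit{$w_i^f$ is not a function of $X_i$ alone.}

\medskip These are Yildirim's assumptions, with finite Fisher information made explicit and his second assumption weakened. They are in force until Section~\ref{sec:public}. They imply that $s_i$ rises with $X_i$, falls with $X_{-i}$, and satisfies $\E[s_i\mid X_{-i}]=0$.

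The principal commits to a rating $r_i$ for each agent. It is a function of output net of equilibrium effort, and thus of $X$ on the equilibrium path. Agent $i$'s market sees only $r_i$ and pays $w_i=\E[\eta_i\mid r_i]$. The agent maximizes his expected wage less his cost, and the principal maximizes total effort.

\section{Characterization}\label{sec:char}

The agent's first-order condition is $a_i=\gamma_i\Cov(w_i,s_i)$. Following Yildirim, I call this the effort induced by the rating and study
\begin{equation}
a_i^*\equiv\gamma_i\sup_{r_i}\ \Cov\big(\E[\eta_i\mid r_i],\,s_i\big).\tag{P}
\end{equation}
Let $a_i^f\equiv\gamma_i\Cov(w_i^f,s_i)$ be effort under full disclosure. Ratings may be discontinuous, so it is useful to have a condition that validates the first-order approach for all of them at once. Since $X_i$ is log-concave and $\eta_i=\E[X_i\mid\eta_i]$, there is a finite $k_i$ with $\E[e^{|\eta_i|/k_i}]\le2$.

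\begin{lemma}\label{lem:global}\textup{(Global incentives)}
If $H_{ii}\le\beta$ everywhere and $\gamma_i\le1/(11\beta k_i)$, then under every rating with $\Cov(w_i,s_i)\ge0$, the effort $\gamma_i\Cov(w_i,s_i)$ is a global best response.
\end{lemma}

To describe the optimum, fix $i$ and any $\kappa>0$, and write
\[
W\equiv w_i^f(X),\qquad Z\equiv\kappa s_i(X),\qquad U\equiv W+Z .
\]
Let $\mathcal P$ be the set of functions $p:\R\to\R$ such that both $p(t)$ and $q(t)\equiv t-p(t)$ are increasing. For $p\in\mathcal P$, define
\begin{equation}\label{eq:K}
K_p(t)\equiv(W-p(t))(q(t)-Z),\qquad L_p\equiv\sup_{t\in\R}K_p(t).
\end{equation}

\begin{lemma}\label{lem:exact}\textup{(Exact design)}
Optimal effort is
\[
a_i^*=a_i^f+\frac{\gamma_i}{\kappa}\min_{p\in\mathcal P}\E[L_p],
\]
and randomized ratings cannot raise it. For each minimizer $p$, there is an optimal rating $t^o(X)$ that is increasing in $X_i$, maximizes $K_p$ almost surely, and satisfies $\E[(W,Z)\mid t^o]=(p(t^o),q(t^o))$. If $s_i$ is strictly increasing in $x_i$ for almost every $x_{-i}$, then almost surely all maximizers of $K_p$ give the same wage, and the optimal wage $w_i^o=p(t^o)$ is unique.
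\end{lemma}

Yildirim's solution corresponds to the trial function $p(t)=t/2$, with $\kappa$ set to $\kappa_i\equiv[\Var(w_i^f)/\Var(s_i)]^{1/2}$. He proves
\begin{equation}\label{eq:old}
\widehat a_i\le a_i^*\le a_i^{\rm lin}\equiv\frac{\gamma_i}{2}\Big(\Cov(w_i^f,s_i)+\sqrt{\Var(w_i^f)\Var(s_i)}\Big),
\end{equation}
where $\widehat a_i$ is the effort induced by disclosing $w_i^f+\kappa_is_i$. Both bounds are equalities under normality.

\medskip\noindent\textbf{Bounds for every prior.} Let $Q_w$ and $Q_s$ be the quantile functions of $w_i^f$ and $s_i$, and set
\[
a_i^{\rm rank}\equiv\frac{\gamma_i}{2}\Big(\Cov(w_i^f,s_i)+\int_0^1Q_w(u)Q_s(u)\,du\Big).
\]
By Cauchy--Schwarz, $a_i^{\rm rank}\le a_i^{\rm lin}$. Under normality the two quantile functions are proportional, so $a_i^{\rm rank}=a_i^{\rm lin}=a_i^*$.

The associated rating is as follows. Let $R_w$ and $R_s$ be the percentiles of $w_i^f$ and $s_i$, with ties broken at random so that each is uniform on $(0,1)$. A hidden fair coin selects one of them, $R$. Given $R=u$, expected talent is
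\[
m(u)\equiv\tfrac12\big(Q_w(u)+\E[w_i^f\mid R_s=u]\big).
\]
Let $\overline m$ be the increasing function closest to $m$ in $L^2(0,1)$. The \textbf{ironed percentile rating} discloses $\overline m(R)$. Denote the effort it induces by $\overline a_i$.

\begin{proposition}\label{prop:rank}\textup{(Uniform effort bounds)}
\begin{enumerate}
\item[(i)] For every prior satisfying Assumption 1,
\[
\tfrac12a_i^{\rm rank}\le\overline a_i\le a_i^*\le2a_i^{\rm rank}.
\]
In particular, $\overline a_i\ge a_i^*/4$.
\item[(ii)] There is a sequence of two-agent environments, with normal talents and independent noise, along which
\[
\widehat a_1/a_1^*\to0,\qquad a_1^{\rm lin}/a_1^*\to\infty,\qquad a_1^*/a_1^{\rm rank}\to2 .
\]
\end{enumerate}
\end{proposition}

Thus neither bound in (\ref{eq:old}) has a uniform guarantee, and the constant $2$ in part (i) is sharp. In the example, agent 1's noise is nearly uniform. His score is close to zero except on rare occasions, when it is very large in magnitude. A linear index lets the market recognize these occasions as luck, so they earn almost no reward. A good rating pools them with states of exceptional talent. The ratios in part (ii) do not depend on $\gamma_1$, and $H_{11}$ is bounded in each environment. By Lemma~\ref{lem:global}, the failure therefore occurs in exact equilibrium.

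\medskip\noindent\textbf{Normal own noise.} A nonlinear wage has no constant peer weights, so I classify it by monotonicity.

\begin{definition}
Suppose $w_i^o$ is not a function of $X_i$ alone. The optimal rating is \textbf{team-based} if, on a set of probability one, $w_i^o$ is increasing in $X_{-i}$, and \textbf{relative-performance} if it is decreasing in $X_{-i}$.
\end{definition}

\begin{proposition}\label{prop:team}\textup{(Team-based vs.\ relative-performance)}
Let $\varepsilon_i\sim N(0,\nu_i^2)$ be independent of $\varepsilon_{-i}$. The optimal wage is unique. It depends on $X_i$ alone if and only if $\eta_i\sim N(0,\nu_i^2)$. Otherwise, the optimal rating is
\begin{enumerate}
\item[(i)] team-based if $H(x)\succeq e_ie_i^\top/(2\nu_i^2)$ for all $x$;
\item[(ii)] relative-performance if there are vectors $b,d$ with $b_i=d_i=1$ such that $H(x)b\le e_i/(2\nu_i^2)$ and $H(x)d\ge0$ for all $x$.
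\end{enumerate}
\end{proposition}

Write $\sigma_i^2\equiv\Var(\eta_i)$. If $X$ is normal with covariance $\Sigma_X$, then $H=\Sigma_X^{-1}$. Condition (i) becomes $\Var(X_i)\le2\nu_i^2$, that is, $\sigma_i^2\le\nu_i^2$. Condition (ii) holds with $b=d=\Sigma_Xe_i/\Var(X_i)$ exactly when $\sigma_i^2\ge\nu_i^2$. Proposition~\ref{prop:team} therefore contains Yildirim's classification, and the constant $1/(2\nu_i^2)$ cannot be relaxed in either part.

To see the idea, take $\kappa=\nu_i^2$, so that $U=X_i$ by Tweedie's formula. Expanding (\ref{eq:K}) gives
\begin{equation}\label{eq:expand}
K_p(t)=W\,(t-2p(t))+U\,p(t)-p(t)q(t)-WZ .
\end{equation}
Better peer performance raises $W$ and leaves $U$ fixed. It therefore raises the rating if $t-2p(t)$ is increasing, and lowers it if $t-2p(t)$ is decreasing. The next lemma signs this slope without solving for $p$. It needs none of the assumptions of the model.

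\begin{lemma}\label{lem:slope}\textup{(Maximum principle)}
Let $(W,Z)$ be any square-integrable pair and $U=W+Z$. Fix a version of the conditional law given $U$. Suppose that, for every compact interval $I$ and all $u<u'$ at which $\{W\in I\}$ has positive conditional probability,
\begin{equation}\label{eq:trunc}
\E[W\mid U=u',W\in I]-\E[W\mid U=u,W\in I]\le\frac{u'-u}{2}.
\end{equation}
Then $\E[L_p]$ has a minimizer in $\mathcal P$ for which $t-2p(t)$ is increasing.
\end{lemma}

The conditions of Proposition~\ref{prop:team} can also be checked on the talent prior.

\begin{corollary}\label{cor:talent}\textup{(Conditions on talent)}
In Proposition~\ref{prop:team}, let the noise terms be independent and log-concave. Let $\vartheta$ consist of $\eta$ and, possibly, further latent factors, and let it be independent of $\varepsilon$. Suppose $\vartheta$ has a positive, $C^2$, log-concave, log-supermodular density $g$, and put $P\equiv-\nabla^2\ln g$. Then:
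\begin{enumerate}
\item[(i)] condition (i) holds if $P\succeq e_ie_i^\top/\nu_i^2$ everywhere;
\item[(ii)] condition (ii) holds if there are vectors $b,d$ with $b_i=d_i=1$ such that $Pb\le e_i/\nu_i^2$ and $Pd\ge0$ everywhere.
\end{enumerate}
\end{corollary}

For example, let $\eta_j=\theta+\xi_j$. Cohort quality $\theta$ has a positive $C^2$ density with curvature $c(\theta)\equiv-(\ln f_\theta)''\ge0$, and the $\xi_j$ are independent $N(0,\omega^2)$ shocks with $0<\omega<\nu_i$. Apart from the knife-edge case $\eta_i\sim N(0,\nu_i^2)$, the optimal rating is
\[
\text{team-based if }\ \inf c\ge\frac1{\nu_i^2-\omega^2},\qquad
\text{relative-performance if }\ \sup c\le\frac1{\nu_i^2-\omega^2}.
\]
The first claim follows from $y^\top Py\ge cy_\theta^2+(y_i-y_\theta)^2/\omega^2\ge y_i^2/(c^{-1}+\omega^2)$. For the second, let $d$ be the vector of ones, and let every coordinate of $b$ other than $b_i$ equal $1-\omega^2/\nu_i^2$.

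One might hope that $\sigma_i^2<\Var(\varepsilon_i)$ makes the rating team-based for all priors. No bound on the ratio of the variances does so.

\begin{proposition}\label{prop:limits}\textup{(Variances do not suffice)}
There are two-agent environments with independent noise and arbitrarily small $\sigma_1^2/\Var(\varepsilon_1)$ in which agent 1's optimal wage is unique and his rating is not team-based. They can be chosen with (a) normal talents, or with (b) normal noise.
\end{proposition}

Example (a) shows that the curvature condition on talent in Corollary~\ref{cor:talent}(i) is not enough when own noise is merely log-concave. Example (b) shows that, under normal noise, curvature cannot be replaced by variance.

\section{Public ratings}\label{sec:public}

Now all markets observe the same rating $r$, and the principal maximizes $\sum_i\gamma_i\Cov(\E[\eta_i\mid r],s_i)$. Let $\Gamma\equiv\operatorname{diag}(\gamma_1,\dots,\gamma_n)$. For $\eta\sim N(0,\Sigma_\eta)$, Yildirim shows that full disclosure is strictly optimal exactly when $\Gamma\Sigma_\eta^{-1}+\Sigma_\eta^{-1}\Gamma$, or equivalently $\Gamma\Sigma_\eta+\Sigma_\eta\Gamma$, is positive definite. The next result allows any talent prior and does not use Assumptions 1 and 2.

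\begin{proposition}\label{prop:public}\textup{(Arbitrary talent)}
Let $\eta$ be square-integrable and independent of $\varepsilon\sim N(0,\Sigma_\varepsilon)$, where $\Sigma_\varepsilon\succ0$. Suppose $\Gamma\Sigma_\varepsilon+\Sigma_\varepsilon\Gamma\succeq0$, as holds with independent noise or with equal costs. Full disclosure is an optimal public rating if and only if
\begin{equation}\label{eq:public}
\Gamma H(x)+H(x)\Gamma-H(x)(\Gamma\Sigma_\varepsilon+\Sigma_\varepsilon\Gamma)H(x)\succeq0\quad\text{for all }x.
\end{equation}
With equal costs, (\ref{eq:public}) holds if and only if $f_X$ is log-concave.
\end{proposition}

Where $H$ is invertible, (\ref{eq:public}) reads $\Gamma\Sigma(x)+\Sigma(x)\Gamma\succeq0$ with $\Sigma(x)\equiv H(x)^{-1}-\Sigma_\varepsilon$. This matrix is a local talent covariance, equal to $\Sigma_\eta$ under normality. The Gaussian test, in its weak form, thus remains exact when it is applied at every output vector. The proof starts from the pairwise pooling argument of Rayo and Segal (2010). With equal costs, its convexity step is an instance of the theorem of Baillon and Haddad (1977).

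\section{Conclusion}\label{sec:conclusion}

A linear rating can lose nearly all of the available incentives when noise is far from normal, whereas a percentile rating cannot. The prescription to reward peers when own output is noisy, and to penalize them when it is informative, extends to non-normal talent if informativeness is measured by curvature.

Three questions are left open. The constant $1/2$ in Proposition~\ref{prop:rank}(i) is not claimed to be sharp. Away from normality, the curvature conditions in Proposition~\ref{prop:team} are only shown to be sufficient, and condition (ii) asks for more than the reverse of condition (i). Finally, the propositions concern the first-order program. Outside the range of Lemma~\ref{lem:global}, large deviations in effort may constrain the principal further.

\appendix
\setcounter{equation}{0}\renewcommand{\theequation}{A-\arabic{equation}}
\section*{Appendix}

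The proofs use four known results.

\medskip\noindent\textbf{(F1) Duality} (Kramkov and Xu 2022; Kramkov and S\^{\i}rbu 2024a, Theorem 2.5). Let $(W,Z)$ be square-integrable. Among pairs $(w,z)$, on a possibly enlarged probability space, with $\E[(W,Z)\mid w,z]=(w,z)$, the objective $\E[wz]$ has a maximum. It equals $\E[WZ]+\min_{p\in\mathcal P}\E[L_p]$. Given a minimizer $p$, such a pair is optimal if and only if, almost surely, $T=w+z$ maximizes $K_p$ and $(w,z)=(p(T),q(T))$. (The sources use maximal monotone subsets of $\R^2$. These are exactly the curves $\{(p(t),q(t)):t\in\R\}$ with $p\in\mathcal P$.)

\medskip\noindent\textbf{(F2) Log-concavity} (Pr\'ekopa 1973; Brascamp and Lieb 1976). Integrating out variables preserves log-concavity. Under a probability density $e^{-V}$ with $V\in C^2$ and $\nabla^2V\succ0$, every square-integrable $C^1$ function $g$ satisfies $\Var(g)\le\E[\nabla g^\top(\nabla^2V)^{-1}\nabla g]$.

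\medskip\noindent\textbf{(F3) Affiliation} (Karlin and Rinott 1980; Milgrom and Weber 1982). Under a positive log-supermodular density, marginals are log-supermodular and increasing functions are nonnegatively correlated. The conditional expectation of an increasing function given some coordinates is increasing in them.

\medskip\noindent\textbf{(F4) Tweedie's formula} (see Efron 2011). If $\xi\sim N(0,\nu^2)$ is independent of $X-\xi e_i$, then $\E[\xi\mid X]=\nu^2s_i(X)$. If $\varepsilon\sim N(0,\Sigma_\varepsilon)$ is independent of $X-\varepsilon$, then $\E[\varepsilon\mid X]=\Sigma_\varepsilon s(X)$ and $H=\Sigma_\varepsilon^{-1}-\Sigma_\varepsilon^{-1}\Var(\varepsilon\mid X)\Sigma_\varepsilon^{-1}$.

\medskip In every example below, talent is log-concave and log-supermodular, and the noise terms are independent and log-concave. The shape conditions in Assumption 1 then follow from (F2) and (F3).

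\begin{proof}[Proof of Lemma~\ref{lem:global}]
Drop the index $i$. For a deviation $\delta$, let $\Lambda\equiv f_X(X-\delta e_i)/f_X(X)$ and $y\equiv|\delta|\sqrt\beta$. The agent gains $\E[w(\Lambda-1-\delta s)]-\delta^2/(2\gamma)$. It suffices to bound the expectation by $5.5ky^2$. Jensen's inequality gives $\E[e^{|w|/k}]\le2$, and hence $\E[w^2]\le2k^2$.

Since $0\le H_{ii}\le\beta$, we have $\delta s-y^2/2\le\ln\Lambda\le\delta s$. As $\E[\Lambda]=1$, it follows that $\E[e^{\delta s}]\le e^{\beta\delta^2/2}$ for all $\delta$. In particular, $\E[s^2]\le\beta$.

If $y\le1$, then
\[
-y^2/2\le\Lambda-1-\delta s\le2(\cosh(\delta s)-1)\le2y^2\big(\cosh(s/\sqrt\beta)-1\big).
\]
Using $4(\cosh z-1)^2\le2(\cosh2z-1)$, the second moment of $\Lambda-1-\delta s$ is at most $(2e^2-2+\frac14)y^4<14y^4$. Cauchy--Schwarz gives the bound $\sqrt{28}\,ky^2<5.5ky^2$.

If $y>1$, note that $\E[\Lambda\ln\Lambda]=\E[\ln f_X(X)-\ln f_X(X+\delta e_i)]\le y^2/2$. Jensen's inequality under the density $\Lambda$ yields
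\[
\E[w\Lambda]\le k\big(\E[\Lambda\ln\Lambda]+\ln\E[e^{w/k}]\big)\le k(y^2/2+\ln2).
\]
Also $\E[w]=0$ and $|\delta\E[ws]|\le\sqrt2\,ky$. The total is below $3ky^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
Any rating, randomized or not, generates a pair $(w,z)=\E[(W,Z)\mid r_i]$ as in (F1), with $\E[wz]=\kappa\Cov(w,s_i)$. So the stated value is an upper bound. Fix a minimizer $p$ and an optimal $T$ from (F1), drawn independently of $X$ given $(W,Z)$. We turn $T$ into a function of $X$.

\textit{Step 1: pools lie on lines.} Each difference $K_p(t)-K_p(t')$ is affine in $(W,Z)$. Hence the set $\mathcal C_t$ of points at which $t$ is a maximizer is closed and convex. It contains $(p(t),q(t))$, because $p$ and $q$ are increasing. Since
\begin{equation}\label{eq:Lpos}
L_p\ge K_p(U)=(W-p(U))^2,
\end{equation}
we have $K_p(t)\ge0$ on $\mathcal C_t$. So $\mathcal C_t$ contains no point that exceeds $(p(t),q(t))$ in both coordinates. Given $T=t$, the law of $(W,Z)$ lives on $\mathcal C_t$ and has its mean at this boundary point. It therefore lives on a supporting line through that point.

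\textit{Step 2: ordering.} If this line is horizontal or vertical, $L_p=0$ on the whole pool. Otherwise, $L_p$ vanishes on the pool only at its mean, where $U=t$. Redefine $T=U$ on $\{L_p=0\}$. This splits pools of the first kind into single points and leaves the others intact. By (\ref{eq:Lpos}), each such point equals $(p(U),q(U))$ and has $U$ as a maximizer. Thus $T$ remains optimal, with $\E[(W,Z)\mid T]=(p(T),q(T))$.

Let $t$ and $t'$ be maximizers at distinct points $(W,Z)\le(W',Z')$. Adding the two optimality inequalities gives
\begin{equation}\label{eq:exchange}
(W'-W)(q(t')-q(t))+(Z'-Z)(p(t')-p(t))\ge0 .
\end{equation}
Suppose $t>t'$. Then both terms vanish, so $t$ and $t'$ are maximizers at both points, and either $q(t)=q(t')$ or $p(t)=p(t')$. In either case, $K_p(t)=K_p(t')$ forces $L_p=0$ at both points. At such points the redefined $T$ equals $U$ and $U'>U$, respectively. Hence $T$ never ranks two distinct ordered points in reverse.

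\textit{Step 3: removing randomization.} Given $X_{-i}$, both $W$ and $Z$ increase with $X_i$. So $U$ determines $(W,Z)$, and $(U,T)$ is comonotone by Step 2. Let $t^o(X)$ be the conditional quantile of $T$ given $X_{-i}$, evaluated at the conditional percentile of $X_i$. Given $X_{-i}$, the pair $(U,t^o)$ is comonotone and has the same marginals as $(U,T)$, hence the same law. Therefore $(W,Z,t^o)$ and $(W,Z,T)$ have the same law, and $t^o$ has the stated properties.

\textit{Step 4: uniqueness.} If $W'\ge W$ and $Z'>Z$, then (\ref{eq:exchange}) gives $p(t')\ge p(t)$. When $s_i$ is strictly increasing in $x_i$, the sets of maximizing wages are thus ordered along the $x_i$-line. At most countably many of them have more than one element. By Fubini's theorem, the maximizing wage is almost surely unique, and by (F1) every optimal rating pays it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
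Write $S=s_i(X)$, $C=\E[WS]$, and $M=\int_0^1Q_wQ_s$. Set $\gamma_i=1$.

(i) Given $X_{-i}$, the score has mean zero, and both $W$ and $S$ increase with $X_i$. Hence
\begin{equation}\label{eq:cheb}
\E[g(W)S]\ge0\quad\text{for every increasing $g$ with $g(W)\in L^2$}.
\end{equation}
In particular, $C\ge0$. Given any rating $r$, draw $W'$ from the law of $W$ conditional on $r$, independently of $S$ given $r$. The induced effort is $\E[W'S]$. Since $W'$ has the law of $W$, the rearrangement inequality bounds this by $M$. So $a_i^*\le M\le2a_i^{\rm rank}$.

For Lipschitz $\varphi$ and small $\epsilon>0$, the functions $\overline m\pm\epsilon\varphi(\overline m)$ and $\overline m+\epsilon Q_s$ are increasing. Optimality of $\overline m$ gives
\[
\int_0^1(m-\overline m)\varphi(\overline m)=0,\qquad\int_0^1(m-\overline m)Q_s\le0 .
\]
By the first relation, a market that observes $\overline m(R)$ pays $\overline m(R)$. Therefore
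\[
\overline a_i=\tfrac12\E[\overline m(R_w)S]+\tfrac12\int_0^1\overline mQ_s .
\]
The first term is nonnegative by (\ref{eq:cheb}), after averaging over the tie-breaking. The second is at least $\frac12\int_0^1mQ_s=(M+C)/4=a_i^{\rm rank}/2$. Lemma~\ref{lem:exact} gives $\overline a_i\le a_i^*$.

(ii) \textit{The environment.} Let $\delta>0$ and $0<\nu_2^2<\delta^2/(1+\delta^2)$. Talents are normal, with variances $1+\delta^2$ and $1-\nu_2^2$ and covariance $1$. Let $\varepsilon_2\sim N(0,\nu_2^2)$. Then $X_2\sim N(0,1)$, and $\xi\equiv\eta_1-X_2\sim N(0,\delta^2)$ is independent of $X_2$. So is $\zeta\equiv X_1-X_2=\xi+\varepsilon_1$. If $\zeta$ has density $g$ and $\psi\equiv-g'/g$, then (F4) gives
\begin{equation}\label{eq:example}
S=\psi(\zeta),\qquad W=X_2+\delta^2S .
\end{equation}
Let $\varepsilon_1$ be uniform on $[-1,1]$ plus an independent $N(0,\delta^2)$ term, and send $\delta\to0$.

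Let $\phi$ and $\overline\Phi$ be the standard normal density and upper tail, and $\rho\equiv\sqrt2\delta$. Then $2g(1+\rho y)=\overline\Phi(y)-\overline\Phi(y+2/\rho)$. For each $k>0$,
\begin{align*}
\rho^{k-1}\E|S|^k&=\int_{-1/\rho}^\infty[\phi(y)-\phi(y+2/\rho)]^k\,[\overline\Phi(y)-\overline\Phi(y+2/\rho)]^{1-k}dy\\
&\longrightarrow\int_\R\phi^k\,\overline\Phi^{\,1-k}\in(0,\infty).
\end{align*}
Dominated convergence applies because, for $\rho\le1$, the first bracket lies in $[0,\phi(y)]$ and the second in $[\overline\Phi(y)/2,\overline\Phi(y)]$. Writing $\asymp$ for equality up to bounded factors, we obtain
\[
\E|S|^{1/2}\asymp\delta^{1/2},\qquad\E|S|\to1,\qquad\E[S^2]\asymp\delta^{-1}.
\]
Thus $C=\delta^2\E[S^2]\to0$, $\Var(W)\to1$, $\kappa_1\asymp\delta^{1/2}$, and $a_1^{\rm lin}\asymp\delta^{-1/2}$.

\textit{The optimum.} Let $\ell\equiv\sqrt{2\ln(1/\delta)}$, so that $\E[(|X_2|-\ell)_+^2]=o(\delta)$. Then
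\[
M\le\ell\,\E|S|+\|(|W|-\ell)_+\|_2\|S\|_2=(1+o(1))\ell .
\]
For a matching lower bound, fix $\alpha\in(0,1)$. Let $r=\operatorname{sign}(\zeta)$ on the event $\{|\zeta|>1-\delta^\alpha\}$, and $r=\operatorname{sign}(X_2)\one\{|X_2|>\alpha\ell\}$ elsewhere. The event has probability $O(\delta^\alpha)$, which is negligible relative to $\Pr(|X_2|>\alpha\ell)=\delta^{\alpha^2+o(1)}$. Moreover, $\E[rS]=2g(1-\delta^\alpha)\to1$. By symmetry, the wage is $r\,\E[rW]/\E[r^2]$, and the coefficient on $r$ is at least $(1-o(1))\alpha\ell$. As $\alpha$ is arbitrary, $a_1^*/\ell\to1$ and $M/\ell\to1$. This proves the second and third limits.

\textit{The linear index.} It equals $r=X_2+\lambda S$, where $\lambda=\delta^2+\kappa_1\asymp\delta^{1/2}$. Let $\mu\equiv\E[X_2\mid r]$. By (\ref{eq:example}), $0\le\widehat a_1\le\E[\mu S]+C$, where
\[
\lambda\E[\mu S]=\E[\mu(r-X_2)]=1-\E[\mu^2]=\E[(X_2-\mu)^2].
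\]
This mean squared error is at most that of the estimator which clips $r$ to $[-\ell,\ell]$. It is therefore at most
\[
2\E[(|X_2|-\ell)_+^2]+2\E[\min\{\lambda|S|,2\ell\}^2]\le o(\delta)+2(2\ell)^{3/2}\lambda^{1/2}\E|S|^{1/2}.
\]
Dividing by $\lambda$ gives $\widehat a_1=O(\ell^{3/2}\delta^{1/4})\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slope}]
We discretize the dual, show that a large drop in $t-2p(t)$ would contradict (\ref{eq:trunc}), and pass to the limit.

\textit{Step 1: a finite problem.} For a large integer $N$, let $\Delta=N^{-2}$ and $t_k=k\Delta$ for $|k|\le N^3$. On the event $A=\{|U|\le N\}$, let $\overline U$ be a nearest grid point to $U$, with ties rounded up. Consider vectors $(p_k)$ with $0\le p_{k+1}-p_k\le\Delta$. Put $q_k=t_k-p_k$ and $h_k=t_k-2p_k$, so the constraint reads $|h_{k+1}-h_k|\le\Delta$. With $v\equiv u-2w$, define
\begin{equation}\label{eq:Kk}
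K_k(w,u)\equiv(w-p_k)(q_k-u+w)=\tfrac14\big[(v-h_k)^2-(u-t_k)^2\big].
\end{equation}
Let $(p_k)$ minimize
\[
J_N\equiv\E\Big[\one_A\max_kK_k(W,\overline U)\Big]+\sum_k(h_{k+1}-h_k)^2 .
\]
A minimizer exists because $J_N$ is continuous and, as $K_k(w,t_k)=(w-p_k)^2$, coercive.

Let $B_k$ be the set of $w$ for which $k$ is a maximizing index at $(w,t_k)$. Let $B_k^\circ$ be the set for which it is the only one. Differences of the $K_k$ are affine in $w$, so $B_k$ is a closed interval. It contains $p_k$.

\textit{Step 2: the largest drop.} Suppose $h$ is not increasing. Choose $j<l$ to maximize $h_j-h_l$, with $l-j$ as small as possible. Then $p_j<p_l$ and
\[
h_k\le h_j\ \ (k\le l),\qquad h_k\ge h_l\ \ (k\ge j),\qquad h_{j+1}<h_j,\qquad h_{l-1}>h_l .
\]
Lowering $h_j$ slightly is feasible and reduces the penalty term at a strictly positive rate. It must therefore raise the expectation in $J_N$ at a strictly positive rate.

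In this direction, $K_j$ has derivative $(v-h_j)/2$. A positive derivative passes to $\max_kK_k$ when $j$ is a maximizer, and a negative one when $j$ is the only maximizer. If $\overline U\ne t_j$ and $v>h_j$, then $j$ is not a maximizer: by (\ref{eq:Kk}), its neighbor on the side of $\overline U$ does strictly better. So states with $\overline U\ne t_j$ contribute at most zero. When $\overline U=t_j$, we have $(v-h_j)/2=p_j-W$. By dominated convergence,
\begin{equation}\label{eq:foc}
\E\big[(p_j-W)_+\one_{B_j}(W)-(W-p_j)_+\one_{B_j^\circ}(W);\ A,\ \overline U=t_j\big]>0 .
\end{equation}

\textit{Step 3: a common interval.} Let $I$ be the closed interval from $\inf B_j$ to $\sup B_l$, possibly unbounded. Below $p_j$, it coincides with $B_j$. We claim that every $w\in I$ with $w>p_j$ lies in $B_j^\circ$. Evaluate (\ref{eq:Kk}) at $(w,t_j)$, where $v<h_j$ and $K_j>0$.

First let $k\le l$ and $k\ne j$. If $h_k\ge v$, then $|v-h_k|\le|v-h_j|$, so $K_k<K_j$. If $h_k<v$, then $v-h_k<h_j-h_k\le|t_j-t_k|$, so $K_k<0<K_j$.

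Next let $k>l$, and write $z=u-w$. The difference $K_k-K_l$ equals $w(q_k-q_l)+z(p_k-p_l)$ plus a constant, so it is increasing in $(w,z)$. Put $w'=\max\{w,p_l\}$, which belongs to $B_l$. We have $w\le w'$ and $t_j-w\le t_l-w'$; when $w<p_l$, the latter holds because $t_j-w<q_j\le q_l$. Since $K_k\le K_l$ at $(w',t_l)$, we get $K_k\le K_l<K_j$ at $(w,t_j)$. This proves the claim.

Now (\ref{eq:foc}) gives the first of the inequalities
\begin{align*}
\E[(W-p_j)\one_I(W);\ A,\ \overline U=t_j]&<0,\\
\E[(W-p_l)\one_I(W);\ A,\ \overline U=t_l]&>0 .
\end{align*}
The second follows from the same argument after changing the signs of $W$, $\overline U$, $t$, and $p$. That reflection preserves (\ref{eq:Kk}), exchanges the roles of $j$ and $l$, and sends $I$ to $-I$.

Both inequalities are strict, so they persist when $I$ is replaced by a large compact subinterval. Hence there are $u<u'$, rounding to $t_j$ and $t_l$, with
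\[
\E[W\mid U=u,W\in I]<p_j<p_l<\E[W\mid U=u',W\in I].
\]
By (\ref{eq:trunc}), $2(p_l-p_j)<u'-u\le t_l-t_j+\Delta$. That is, $h_j-h_l<\Delta$. No drop of $h$ exceeds $\Delta$.

\textit{Step 4: the limit.} Let $p^*$ minimize $\E[L_p]$. Replacing $U$ by $\overline U$ changes $K_{p^*}(t_k)$ by at most $\Delta(|W|+|p^*(0)|+N)$. The penalty term is at most $2N^3\Delta^2=2/N$. Using $p^*$ on the grid therefore shows that
\[
\min J_N\le\E[L_{p^*}]+O(1/N).
\]
Extend the grid minimizer to $p^N\in\mathcal P$, linearly between grid points and as a constant beyond them. Since $\min J_N\ge\E[\one_A(W-p^N(\overline U))^2]$, the values $p^N(0)$ are bounded. By Arzel\`a--Ascoli, a subsequence converges locally uniformly to some $p\in\mathcal P$. By Step 3, $t-2p(t)$ is increasing. Each $t$ is a limit of grid points, so $\liminf\one_A\max_kK_k(W,\overline U)\ge L_p$ along the subsequence. The integrands are nonnegative, and Fatou's lemma gives $\E[L_p]\le\E[L_{p^*}]$.
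\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:team}]
Rescale so that $\nu_i=1$, and take $\kappa=1$. By (F4), $Z=s_i=\E[\varepsilon_i\mid X]$ and $U=X_i$. Write $x=(u,y)$ with $y=x_{-i}$. For almost every $y$, the function $f_X(\cdot,y)$ is a Gaussian convolution. So $s_i(\cdot,y)$ is analytic, increasing, and nonconstant, hence strictly increasing. Lemma~\ref{lem:exact} gives uniqueness.

\textit{Step 1: the knife edge.} If $\eta_i\sim N(0,1)$, disclosing $X_i$ attains $\E[U^2]/4$. This equals $\E[WZ]+\E[L_p]$ for $p(t)=t/2$, so it is optimal.

Conversely, suppose $w_i^o$ is a function of $U$. Let $m(U)\equiv\E[\eta_i\mid U]$. By (F4), $m'=\Var(\eta_i\mid U)\ge0$, and $u-m(u)$ is the score of the log-concave density of $U$. Both functions are thus increasing, so their covariance conditional on $w_i^o$ is nonnegative. Disclosing $U$ is therefore also optimal. By (F1), any minimizer $p$ equals $m$, and $t=U$ maximizes $K_p$ almost surely. The first-order condition is
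\[
(W-m(U))(1-2m'(U))=0 .
\]
By Assumption 2, $m'=1/2$ on a set of positive measure. As $m$ is analytic, $m'=1/2$ everywhere. Hence $U\sim N(0,2)$, and dividing characteristic functions gives $\eta_i\sim N(0,1)$.

\textit{Step 2: from slopes to peers.} Suppose some minimizer has $t-2p(t)$ increasing. Work on the set of probability one where the maximizing wage exists and is unique. Take two output vectors in it with the same $u$ and with $y\le y'$, so that $W\le W'$. Let $t$ and $t'$ be maximizers there. If $t\le t'$, then $p(t)\le p(t')$. If $t>t'$, then (\ref{eq:expand}) shows that $t$ is also a maximizer at $(u,y')$, so $p(t)=p(t')$. The wage is thus increasing in $y$. In the same way, it is decreasing in $y$ if $t-2p(t)$ is decreasing, that is, if $t-2q(t)$ is increasing.

The function $K_p$ is unchanged when $(W,p)$ and $(Z,q)$ are exchanged. By Lemma~\ref{lem:slope}, it remains to verify (\ref{eq:trunc}) for $W$ under condition (i), and for $Z$ under condition (ii).

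\textit{Step 3: condition (i).} We have $\partial_uW=1-H_{ii}\in[0,\frac12]$ and $\nabla_yW=-H_{yi}$. Taking a Schur complement in $H-\frac12e_ie_i^\top\succeq0$ gives, for every $\epsilon>0$,
\[
\nabla_yW^\top(H_{yy}+\epsilon\,\mathrm{Id})^{-1}\nabla_yW\le H_{ii}-\tfrac12=\tfrac12-\partial_uW .
\]
Fix a compact interval $I$ and let $\mu(u)\equiv\E[W\mid U=u,W\in I]$. Where this is undefined, let $\mu(u)$ be a fixed point of $I$. Apply (F2) to the density proportional to $f_X(u,y)e^{-\epsilon|y|^2/2}$ and to the function $\chi(W)$, where $\chi\in C^1$ and $|\chi'|\le\one_I$. Let $\epsilon\to0$, and let $\chi$ converge uniformly to the map that clips to $I$. Given $u$, the variance of the clipped variable is at least $\Pr(W\in I)\Var(W\mid W\in I)$. Therefore
\begin{equation}\label{eq:BL}
\int(W-\mu(u))^2\one_I(W)f_X\,dy\le\int(\tfrac12-\partial_uW)\one_I(W)f_X\,dy .
\end{equation}

Suppose (\ref{eq:trunc}) fails at $u_0<u_1$. Then $c(u)\equiv\mu(u_0)+(u-u_0)/2$ stays in $I$ on $[u_0,u_1]$, and the bounded function
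\[
G(u)\equiv\int(W-c(u))\one_I(W)f_X\,dy
\]
satisfies $G(u_0)=0<G(u_1)$. Let $\omega$ be a compactly supported $C^1$ function that equals one on $I$, increases to its left, and decreases to its right. Then $(W-c)\omega'(W)\partial_uW\le0$. Since $\partial_uf_X=(W-u)f_X$,
\[
\partial_u\big[(W-c)\omega(W)f_X\big]\le\big[\partial_uW-\tfrac12+(W-c)(W-u)\big]\omega(W)f_X .
\]
Integrate in $u$ and $y$, and let $\omega\downarrow\one_I$. The terms that remain are bounded by a multiple of $f_X$. Use (\ref{eq:BL}) and the identity
\[
\int(W-c)(W-u)\one_If_X\,dy=\int(W-\mu)^2\one_If_X\,dy+(\mu-u)G .
\]
For $u_0\le u'<u''\le u_1$ and some constant $C_0$, this gives
\[
G(u'')-G(u')\le\int_{u'}^{u''}(\mu(u)-u)G(u)\,du\le C_0\int_{u'}^{u''}|G| .
\]
Let $u_*\equiv\sup\{u\in[u_0,u_1]:G(u)\le0\}$. Letting $u'$ approach $u_*$ within this set gives $G(u)\le C_0\int_{u_*}^u|G|$ on $[u_*,u_1]$. In particular, $u_*<u_1$. On $(u_*,u_1]$ we have $G>0$, yet Gronwall's inequality forces $G=0$. This contradiction proves (\ref{eq:trunc}).

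\textit{Step 4: condition (ii).} Fix $u$ and $\delta>0$. Compare the law of $X-\delta b$ given $U=u+\delta$ with the law of $X$ given $U=u$. Their likelihood ratio is proportional to $f_X(x+\delta b)/f_X(x)$. It is increasing in $y$, because $(Hb)_j\le0$ for $j\ne i$. By (F3), the first law stochastically dominates the second. The score $s_i$ is decreasing in $y$, and $(Hb)_i\le\frac12$ gives $s_i(x)\le s_i(x-\delta b)+\delta/2$. Hence $Z$ given $U=u+\delta$ is stochastically smaller than $Z+\delta/2$ given $U=u$.

With $d$ in place of $b$, the likelihood ratio is decreasing in $y$, and $s_i(x)\ge s_i(x-\delta d)$. So $Z$ given $U=u+\delta$ is stochastically larger than $Z$ given $U=u$. Coupling by quantiles, we obtain variables $Z_0$ and $Z_1$, with the conditional laws at $u$ and $u+\delta$, such that
\[
Z_0\le Z_1\le Z_0+\delta/2 .
\]
Let $I$ be a compact interval that both variables visit with positive probability. Put $\mu_0=\E[Z_0\mid Z_0\in I]$ and $\mu_1=\mu_0+\delta/2$. We must show that $\E[Z_1\mid Z_1\in I]\le\mu_1$. This is immediate if $\mu_1>\max I$. Otherwise, it follows by taking expectations in
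\[
(Z_1-\mu_1)\one_I(Z_1)\le(Z_0-\mu_0)\one_I(Z_0).
\]
To check this inequality, note that $Z_1-\mu_1\le Z_0-\mu_0$, which settles the case where both variables lie in $I$. If only $Z_0$ does, then $Z_1>\max I$, and both differences are positive. If only $Z_1$ does, then $Z_0<\min I$, and both are negative.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:talent}]
Set $\nu_i=1$ and recall that $f_X(x)=\int g(\vartheta)f_\varepsilon(x-\eta)\,d\vartheta$.

(i) Up to a constant,
\[
f_X(x)e^{x_i^2/4}=\int\big[g(\vartheta)e^{\eta_i^2/2}\big]\,e^{-(\eta_i-x_i/2)^2}\prod_{j\ne i}f_{\varepsilon_j}(x_j-\eta_j)\,d\vartheta .
\]
The integrand is log-concave in $(\vartheta,x)$. By (F2), so is the left side, which is condition (i).

(ii) Let $b'$ and $d'$ be the $\eta$-coordinates of $b$ and $d$, and put $\widetilde b=(b'+e_i)/2$. For $\delta>0$, shifting $\vartheta$ by $\delta b/2$ gives
\[
\frac{f_X(x+\delta\widetilde b)}{f_X(x)}\,e^{\delta x_i/2}=e^{-\delta^2/8}\,\E\Big[\frac{g(\vartheta+\delta b/2)}{g(\vartheta)}\,e^{\delta\eta_i/2}\ \Big|\ X=x\Big].
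\]
The integrand is increasing in $\vartheta$ because $Pb\le e_i$. The density of $(\vartheta,X)$ is log-supermodular, so the left side is increasing in $x$ by (F3). Taking the gradient of its logarithm and letting $\delta\to0$ yields $H\widetilde b\le e_i/2$. Likewise,
\[
\frac{f_X(x+\delta d')}{f_X(x)}=\E\Big[\frac{g(\vartheta+\delta d)}{g(\vartheta)}\ \Big|\ X=x\Big]
\]
is decreasing in $x$, so $Hd'\ge0$. Finally, $\widetilde b_i=d_i'=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
In both examples, $\partial_1Z>0$, and the smooth map $x\mapsto(W,Z)$ has a nonsingular Jacobian. So the optimal wage is unique, and $(W,Z)$ has a density. Take $p$ and $t^o$ from Lemma~\ref{lem:exact}, and put
\[
(\Delta W,\Delta Z)\equiv(W-p(t^o),\,Z-q(t^o)),\qquad\text{so that }L_p=-\Delta W\Delta Z\ge0 .
\]
Let $\Delta x$ be the preimage of this vector under the Jacobian at $x$.

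\textit{Claim: if the rating is team-based, then $\Delta x_1\Delta x_2\le0$ almost surely.} Suppose this fails at $x$, with maximizer $t=t^o(x)$. By convexity of $\mathcal C_t$, $t$ is a maximizer along the segment from $(W,Z)$ to $(p(t),q(t))$. Pulling back a short piece of the segment gives output vectors $x'$ and $x''$, with $x''$ strictly larger in both coordinates, at which $t$ is a maximizer. By (\ref{eq:exchange}), the wage is at least $p(t)$ wherever $(W,Z)$ exceeds its value at $x'$ in both coordinates. This is an open set with $x'$ in its closure. Similarly, the wage is at most $p(t)$ on an open set with $x''$ in its closure.

Off a null set, the wage increases in both outputs. It therefore equals $p(t)$ almost everywhere on the rectangle between $x'$ and $x''$. Unless $W=p(t)$, the function $K_p$ is strictly monotone on the interval $\{t':p(t')=p(t)\}$. So $t^o$ takes at most two values almost everywhere on the rectangle, and some pool has positive probability. But pools lie on lines, by Step 1 in the proof of Lemma~\ref{lem:exact}, and $(W,Z)$ has a density. This proves the claim.

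(a) Take the environment (\ref{eq:example}) with $\delta=1$ and $\kappa=1$, but let $\varepsilon_1$ be logistic with any scale. Then $\sigma_1^2=2$. The score $\psi$ is odd, and it is bounded because it is a conditional expectation of the logistic score. Also, $\psi'=1-\Var(\xi\mid\zeta)>0$ by (F4) and (F2). Since $q(t^o)=\E[Z\mid t^o]$, the difference $\Delta Z$ is bounded, and $q(t_0)\ge0$ for some $t_0$.

On the strip $-2\le x_1-x_2\le-1$, we have $Z\le\psi(-1)<0$. As $x_2\to\infty$ in the strip,
\[
L_p\ge(W-p(t_0))(q(t_0)-Z)\to\infty,
\]
so $|\Delta W|\to\infty$. By (\ref{eq:example}), $\Delta x_2=\Delta W-\Delta Z$ and $\Delta x_1=\Delta x_2+\Delta Z/\psi'$. Far enough along the strip, these have the same strict sign. By the claim, the rating is not team-based.

(b) Let $\eta_j=\theta+\xi_j$, with $\theta$ standard logistic, $\xi_j\sim N(0,1)$, and $\varepsilon_j\sim N(0,\nu^2)$, all independent. Here $\nu$ is arbitrary. Take $\kappa=\nu^2$, so that $U=X_1$. The variables $\overline X=(X_1+X_2)/2$ and $D=X_1-X_2$ are independent, and
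\[
s_1=\frac{D}{2(1+\nu^2)}+\frac{\psi(\overline X)}{2},
\]
where $\psi$ is now the score of $\overline X$. It is bounded, and $0\le\psi'<2/(1+\nu^2)$ by (F2) and (F4). Hence $\partial_1Z>0>\partial_2Z$.

Suppose $|\Delta W|>|\Delta Z|$, say with $\Delta W>0\ge\Delta Z$. Then $\Delta x_1=\Delta W+\Delta Z>0$, and $\Delta Z\le0$ forces $\Delta x_2>0$. A team-based rating must therefore have $|\Delta W|\le|\Delta Z|$, and thus $L_p\le(\Delta Z)^2$, almost surely. Now $\Delta Z=\E[\varepsilon_1\mid X]-\E[\varepsilon_1\mid t^o]$ with $\varepsilon_1$ normal. By Jensen's inequality, $\E[e^{cL_p}]<\infty$ for some $c>0$.

Choose $y$ so large that $q(0)-Z\ge2/c$ on the event $\{-y-1\le D\le-y\}$. On this event, $W-\overline X$ is bounded. Since $L_p\ge\max\{0,K_p(0)\}$, we have $cL_p\ge2\overline X-\text{const}$ there. The event is independent of $\overline X$, and $\E[e^{2\overline X}]=\infty$. This is a contradiction.
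\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:public}]
For output vectors $x$ and $x'$, let
\[
\Pi(x,x')\equiv(w^f(x')-w^f(x))^\top\Gamma(s(x')-s(x)).
\]
Given a rating $r$, let $X'$ be a conditionally independent copy of $X$. By the law of total covariance, total effort under full disclosure exceeds that under $r$ by $\frac12\E[\Pi(X,X')]$.

Put $d=x'-x$. By (F4), $w^f(x)=x-\Sigma_\varepsilon s(x)$. Hence
\[
\Pi(x,x')=F\Big(\int_0^1H(x+td)\,d\ dt\Big),\qquad F(z)\equiv d^\top\Gamma z-z^\top\Sigma_\varepsilon\Gamma z .
\]
The function $F$ is concave by hypothesis, and $2F(Hd)$ is the quadratic form of the matrix in (\ref{eq:public}) evaluated at $d$. If (\ref{eq:public}) holds, Jensen's inequality gives $\Pi\ge0$, so full disclosure is optimal.

If (\ref{eq:public}) fails at $x$ in some direction, then $\Pi(x,x')<0$ for a nearby $x'$ in that direction. Pool two small disjoint balls of equal probability around $x$ and $x'$, and disclose every other output. As the balls shrink, the expectation of $\Pi(X,X')$ conditional on the pool tends to $\Pi(x,x')/2<0$. This rating beats full disclosure.

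With equal costs, (\ref{eq:public}) becomes $H\succeq H\Sigma_\varepsilon H$. This says that the eigenvalues of $\Sigma_\varepsilon^{1/2}H\Sigma_\varepsilon^{1/2}$ lie in $[0,1]$. The upper bound always holds by (F4), and the lower bound is log-concavity of $f_X$.
\end{proof}

\end{document}
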